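# Nonlinear Response in Complex Systems: CTRW Currents from the Fractional Fokker-Planck Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider continuous-time random walks (CTRW) in inhomogeneous periodic or finite media, under fields of arbitrary strength and time dependence. We show that the current factorizes into a field-independent aging factor and a response calculated from the fractional Fokker-Planck equation, although this equation does not govern the walk itself. The error obeys an explicit bound, which holds at all times and is asymptotically attained. Under periodic driving the two models have the same rectified drift. In particular, rocking ratchets based on subdiffusive CTRW exist, contrary to what has been expected.

## I. Introduction

Carriers in amorphous solids and tracers in glassy or crowded materials often move subdiffusively. Two standard descriptions of such motion are the CTRW with power-law waiting times and the fractional Fokker-Planck equation (FFPE) [1]. They agree in static fields. If the Fokker-Planck operator $\mathcal L(t)$ depends on time, one has to distinguish between

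$$\partial_t u={}_0D_t^{1-\gamma}\,[\mathcal L(t)u] \tag{1}$$

and

$$\partial_t P=\mathcal L(t)\,{}_0D_t^{1-\gamma}P . \tag{2}$$

Here $0<\gamma<1$, and ${}_0D_t^{1-\gamma}Z=\Gamma(\gamma)^{-1}\partial_t\int_0^t(t-s)^{\gamma-1}Z(s)\,ds$ is the Riemann-Liouville derivative. We reserve the name FFPE for Eq. (1).

Sokolov, Blumen and Klafter [2] compared the two descriptions for a homogeneous medium of mobility $\mu$ in a weak uniform field $E(t)$. They found the currents

$$J_{\rm CTRW}(t)=f(t)\,\mu E(t),\qquad J_{\rm FFPE}(t)\propto{}_0D_t^{1-\gamma}\mu E(t), \tag{3}$$

where $f(t)\propto t^{\gamma-1}$ is the mean rate of jumps. The first response ages and the second does not.

Later work established that the CTRW obeys Eq. (2), first for uniform or dichotomous forces [3–6] and then for general ones [7]. Equation (1) was accordingly rejected as a description of driven walks [4,6]. The decay of the response was studied for two-state systems [8]. For uniform forces the moments of the displacement were calculated, which revealed a field-induced dispersion [3,4,6,9]. For general forces, well-posedness is known [10], but the long-time theory known to us concerns static potentials [11].

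From the uniform case it was argued that any alternating field is infinitely fast on the operational time scale of the walk, and so leaves the asymptotic current unchanged [6]. This was taken to exclude, apparently, rocking CTRW ratchets, while the case of modulated potentials was left open [12]. The subdiffusive ratchet of Ref. [13] is driven in operational time and does not decide the question.

In what follows we drop the restrictions to weak fields and to homogeneous media, and allow any time dependence. We show that Eq. (1) does describe the CTRW in a precise sense: it gives the distribution of those particles which *are jumping* at time $t$. The first of Eqs. (3) then generalizes to

$$J(t)=f(t)\,j(t)+O(1/t),$$

where $j(t)$ is the mean displacement per jump in the FFPE solution. For periodic fields we obtain the drift, the frozen polarization and the limiting occupations. Two solvable examples show that the drift is in general not zero.

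## II. Nonlinear response within the FFPE scheme

Let us consider a spatially periodic lattice of any dimension, with finitely many sites $x$ in the unit cell. A finite network is a special case. A particle attempting a jump from $x$ at time $t$ lands on site $x'$ of some cell with probability $W_{x'x}(t)$. Its mean displacement in this attempt is $d_x(t)$, with $|d_x|\le d_{\max}$. Attempts which leave the particle in place are allowed.

The potential and the field enter only through $W(t)$ and $d(t)$, which are arbitrary piecewise continuous functions. We write $\|y\|=\sum_x|y_x|$ and $d\cdot y=\sum_x d_xy_x$. A star denotes convolution on $[0,t]$, and a tilde the Laplace transform.

The waiting times between attempts are independent, with density $\psi$. Let $\tau_n$ be the sum of the first $n$ of them. We use the following standard quantities:

- $\Psi(t)=\int_t^\infty\psi(s)\,ds$, the survival probability;
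- $\chi_n=\psi^{*n}*\Psi$, the probability of exactly $n$ attempts up to time $t$;
- $f=\sum_{n\ge1}\psi^{*n}=\psi+\psi*f$, the rate of attempts;
- $N(t)=\int_0^tf(s)\,ds$, their mean number.

Unless stated otherwise, $\psi$ is a mixture of exponentials with $\psi(t)\simeq c\,t^{-1-\gamma}$. This covers annealed random traps, the law $\gamma(1+t)^{-1-\gamma}$ of Ref. [2], and the Mittag-Leffler law $\tilde\psi=\nu/(\nu+\lambda^\gamma)$.

For such $\psi$ the function $1-\tilde\psi$ is a complete Bernstein function. A nonzero function is of this class if and only if its reciprocal is a Stieltjes function ([14], Theorem 7.3). Since $1/(1-\tilde\psi)=1+\tilde f$, the rate $f$ is also a mixture of exponentials. It is therefore decreasing and convex, and the Tauberian theorem for monotone densities [15] gives

$$f(t)\simeq\frac{\gamma\sin\pi\gamma}{\pi c}\,t^{\gamma-1},\qquad f(t)\Psi(t)\simeq\frac{\sin\pi\gamma}{\pi t}. \tag{4}$$

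The medium is characterized by how fast it forgets the position inside the cell. Let $\alpha_n$ be the smallest number such that

$$\|W(t_n)\cdots W(t_1)\,y\|\le\alpha_n\|y\| \tag{5}$$

for all times $t_i$ and all $y$ with $\sum_xy_x=0$. This is Dobrushin's ergodicity coefficient [16]. One has $\alpha_0=1$ and $\alpha_{n+m}\le\alpha_n\alpha_m$.

For asymptotic statements we assume $\alpha_n\le A\rho^n$ with $\rho<1$. This holds whenever a fixed irreducible aperiodic set of transitions has probabilities bounded away from zero. Indeed, for some $m$ all entries of any product of $m$ factors are then bounded away from zero, so that $\alpha_m<1$.

Aperiodicity costs nothing, since one may replace $(f,W,d)$ by $(2f,(1+W)/2,d/2)$. By the theorem just quoted, $2f$ is again the attempt rate of a mixture of exponentials. Discarding each of its attempts with probability $1/2$ restores $\psi$, so the motion is unchanged.

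We take the FFPE with initial distribution $P_0$ in the integral form

$$u=P_0+f*[(W-1)u]. \tag{6}$$

For the Mittag-Leffler law $f=\nu t^{\gamma-1}/\Gamma(\gamma)$, and this is Eq. (1) with $\mathcal L=\nu(W-1)$. Any generator with bounded rates has this form for large enough $\nu$. Site-dependent and field-dependent escape rates are therefore included.

Writing Eq. (6) on the whole lattice and taking the first moment, we find the mean displacement

$$X_{\rm FFPE}(t)=\int_0^tf(t-s)\,j(s)\,ds,\qquad j(t)=d(t)\cdot u(t). \tag{7}$$

Using $\tilde f=\tilde\psi/(1-\tilde\psi)$, Eq. (6) can be rewritten as

$$u=\mathcal Ku+\Psi P_0,\qquad(\mathcal Ky)(t)=\int_0^t\psi(t-s)W(s)y(s)\,ds . \tag{8}$$

Its solution $u=\sum_n\mathcal K^n(\Psi P_0)$ is a probability vector, namely

$$u(t)=\big\langle W(t-\tau_1)\cdots W(t-\tau_n)P_0\big\rangle , \tag{9}$$

where $n$ is the number of $\tau_k$ below $t$. The clock of the FFPE thus runs backwards from the moment of observation. Representations of this kind are due to Kolokoltsov [17].

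Let us now ask how the solution of Eq. (8) depends on the source term. Suppose that $\Delta=\mathcal K\Delta+g$, where the components of $g$ sum to zero and $\|\Delta\|\le{\rm const}\,(1+f)$. On iterating, the remainder $\mathcal K^n\Delta$ vanishes, because $\int_0^t\psi^{*n}$ and $\psi^{*n}*f=\sum_{k>n}\psi^{*k}$ both tend to zero. Each term $\mathcal K^ng$ contains a product of $n$ matrices $W$, so Eq. (5) gives

$$\|\Delta(t)\|\le\sum_{n\ge0}\alpha_n\,(\psi^{*n}*\|g\|)(t). \tag{10}$$

In particular, let two probability vectors obey $y_i=\mathcal Ky_i+g_i$ with *nonnegative* sources $g_i$. Summing over $x$ shows that each source has total weight $\Psi(t)$. Hence $\|g_1-g_2\|\le2\Psi$, and

$$\|y_1(t)-y_2(t)\|\le2R(t),\qquad R(t)=\sum_{n\ge0}\alpha_n\chi_n(t). \tag{11}$$

If $\tau_{n+1}>t$, one of the first $n+1$ waiting times exceeds $t/(n+1)$. Therefore $\chi_n(t)\le(n+1)\Psi(t/(n+1))\le C(n+1)^{1+\gamma}t^{-\gamma}$. Since also $R\le1$, it follows that

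$$R(t)\le C'\,\Psi(t)=O(t^{-\gamma}). \tag{12}$$

For the Mittag-Leffler law the sum $\sum_n\rho^n\chi_n$ has the transform $\lambda^{\gamma-1}/[\lambda^\gamma+\nu(1-\rho)]$. In this case $R(t)\le A\,E_\gamma(-\nu(1-\rho)t^\gamma)$, where $E_\gamma$ is the Mittag-Leffler function.

As a first application, let $W$ and $d$ have period $2\pi/\omega$, and consider

$$q(t)=\int_0^\infty\psi(s)\,W(t-s)\,q(t-s)\,ds . \tag{13}$$

The right-hand side maps periodic probability vectors into themselves. Its $n$-th iterate contracts the supremum norm by the factor $\alpha_n$, so there is exactly one periodic solution $q$. This solution obeys $q=\mathcal Kq+g$, where $g\ge0$ is the contribution of $s>t$. By Eq. (11), $\|u-q\|\le2R$: the FFPE approaches the cycle $q$.

For the Mittag-Leffler law the Fourier components of Eq. (13) read $(ik\omega)^\gamma q_k=\sum_l\mathcal L_{k-l}q_l$. This is the periodic problem of ordinary diffusion with $ik\omega$ replaced by $(ik\omega)^\gamma$.

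## III. Nonlinear response of a CTRW system

We now turn to the walk itself, prepared at $t=0$ with distribution $P_0$. Let $Q_x(t)$ be the rate of attempts from site $x$. Decomposing according to the preceding attempt, we obtain for $Q$, the occupations $P$ and the current $J=dX/dt$

$$Q=\psi P_0+\mathcal KQ,\qquad P=\Psi P_0+\Psi*(WQ),\qquad J=d\cdot Q . \tag{14}$$

For the Mittag-Leffler law $Q=\nu\,{}_0D_t^{1-\gamma}P$ and $\partial_tP=(W-1)Q$, which is Eq. (2).

Summing the first of Eqs. (14) over $x$ gives $\sum_xQ_x=f$, whatever the field. Thus $y=Q/f$ is a probability vector. It is the distribution of a particle conditioned on making an attempt at time $t$. Dividing the equation for $Q$ by $f(t)$, we find $y=\mathcal Ky+g$ with

$$g(t)=\frac{\psi(t)}{f(t)}P_0+\int_0^t\psi(t-s)\left[\frac{f(s)}{f(t)}-1\right]W(s)y(s)\,ds . \tag{15}$$

The essential point is that aging makes the bracket nonnegative. So $y$ obeys the same equation as $u$, with another nonnegative source. Equation (11) applies and yields our main result:

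$$\boxed{\;\|Q(t)-f(t)\,u(t)\|\le2f(t)\sum_{n\ge0}\alpha_n\chi_n(t)\quad\text{for all }t>0.\;} \tag{16}$$

The only property of the waiting times used here is that $f$ does not increase. Neither the amplitude of the field nor its rate of change enters, except through the $\alpha_n$.

Even monotonicity is needed only for the simple form of the bound. For a general positive $\psi$, the negative part of $g$ has weight at most

$$\eta(t)=\int_0^t\psi(s)\,[1-f(t-s)/f(t)]_+\,ds\le1 .$$

Then $\|g-\Psi P_0\|\le2\Psi+2\eta$, and Eq. (10) adds $2\sum_n\alpha_n\psi^{*n}*\eta$ to the bound on $\|y-u\|$. By dominated convergence, $\|y-u\|\to0$ whenever $f(t-s)/f(t)\to1$ for each fixed $s$.

Returning to our standing assumptions, Eqs. (4), (12) and (16) give

$$|J(t)-f(t)j(t)|\le2d_{\max}f(t)R(t)=O(1/t). \tag{17}$$

Integration over time gives the mean displacement, or polarization,

$$X(t)=\int_0^tf(s)\,j(s)\,ds+O(\ln t). \tag{18}$$

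The constants depend only on $\psi$, $A$, $\rho$ and $d_{\max}$.

Equations (7) and (18) contain the *same* nonlinear functional $j$ of the field. The FFPE weights it with $f(t-s)$, and the CTRW with $f(s)$. For one site per cell and a weak field one has $j=\mu E$, the error vanishes, and Eqs. (3) are recovered.

For the Mittag-Leffler law we can eliminate $j$ by means of Eq. (7):

$$J(t)=\frac{t^{\gamma-1}}{\Gamma(\gamma)}\;{}_0D_t^{\gamma}X_{\rm FFPE}(t)+O(1/t). \tag{19}$$

The leading term of this relation contains no parameter of the medium other than $\gamma$.

These estimates cannot be improved in general. Take two sites, start on the first, and let every attempt end on the second. Then $R=\Psi$, $Q_1=\psi$ and $u_1=\Psi$. The left side of Eq. (16) equals $2(f\Psi-\psi)$ and the right side $2f\Psi$, so their ratio tends to one. If the sites are a unit distance apart, $J-fj\simeq-\sin(\pi\gamma)/(\pi t)$. Thus the orders $1/t$ and $\ln t$ are attained as well.

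For periodic fields one can go further by comparing $Q$ with the cycle $q$. Let a bar denote the average over a period, and put $w=Wq$ and $w^\circ=w-\bar w$. Averaging Eq. (13) gives $\bar w=\bar q$.

The difference $\delta=Q-fq$ obeys $\delta=\mathcal K\delta+\zeta$, with $\zeta=\psi P_0+\mathcal K(fq)-fq$. The components of $\zeta$ sum to zero, and $\|\zeta\|\le2f$. Set $f=0$ at negative arguments and define $H(s)=\psi(s)[f(t-s)-f(t)]$. The renewal equation gives $\int_0^\infty H\,ds=-\psi(t)$. Together with Eq. (13) this leads to

$$\zeta(t)=\psi(t)(P_0-\bar q)+\int_0^\infty H(s)\,w^\circ(t-s)\,ds . \tag{20}$$

The primitive of $w^\circ$ is bounded by a constant $B$. Integration by parts then gives, for any interval $I$ and any function $G$ of bounded variation,

$$\Big\|\int_IG(s)\,w^\circ(t-s)\,ds\Big\|\le B\big(2\sup_I|G|+{\rm Var}_I\,G\big). \tag{21}$$

For $t\ge2$ we split the integral in Eq. (20) into four parts.

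1. On $(0,t/2)$ we have $0\le f(t-s)-f(t)\le s|f'(t/2)|$. Moreover $s\psi(s)\le1$ and $\int_0^\infty s|\psi'|\,ds=1$. The supremum and the variation of $H$ are thus at most $2|f'(t/2)|$. By convexity $|f'(t/2)|\le4f(t/4)/t=O(t^{\gamma-2})$.
2. On $(t/2,t-1)$, $H$ is a product of two monotone functions bounded by $\psi(t/2)$ and $f(1)$. Equation (21) gives $O(t^{-1-\gamma})$.
3. On $(t-1,t)$ we use directly $\int|H|\,ds\le\psi(t-1)N(1)=O(t^{-1-\gamma})$.
4. On $(t,\infty)$, $H=-f(t)\psi(s)$ is monotone. Equation (21) gives $O(t^{-2})$.

Hence $\|\zeta\|$ is integrable and of order $t^{-1-\beta}$, where $\beta=\min(\gamma,1-\gamma)$.

By Eq. (10), $\|\delta\|\le\|\zeta\|+M*\|\zeta\|$ with $M=\sum_{n\ge1}\alpha_n\psi^{*n}$. If $n$ waiting times add up to $t$, one of them is at least $t/n$, so $\psi^{*n}(t)\le n\psi(t/n)$. Therefore $M$ is integrable and of order $t^{-1-\gamma}$. Splitting the convolution at $t/2$ shows that $\|\delta\|$ is integrable and of order $t^{-1-\beta}$.

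With $j_q=d\cdot q$ and $v=\overline{j_q}$ we arrive at

$$\begin{aligned}J(t)&=f(t)\,j_q(t)+O(t^{-1-\beta}),\\ X(t)&=v\,N(t)+X_\infty+O(t^{-\beta}),\\ P(t)&=\bar q+O(t^{-\beta}).\end{aligned} \tag{22}$$

The first line is immediate. In the second line

$$X_\infty=\int_0^\infty[f\,(j_q-v)+d\cdot\delta]\,dt ,$$

and the tail of the oscillating term is $O(f(t))$ by the argument of Eq. (21). This constant generalizes the frozen polarization of Ref. [2], which is the case $\delta=0$, $v=0$.

For the third line we use $\Psi*f=1-\Psi$ and write

$$P-\bar q=\Psi\,(P_0-\bar q)+\Psi*(fw^\circ)+\Psi*(W\delta).$$

The first and last terms are $O(t^{-\gamma})$. In the middle term the interval $(0,1)$ contributes $O(t^{-\gamma})$. By Eq. (21), the intervals $(1,t/2)$ and $(t/2,t)$ contribute $O(t^{-\gamma})$ and $O(t^{\gamma-1})$.

The product form in the first line of Eq. (22) is of the kind familiar from operator renewal theory with infinite mean [18]. That theory requires stationary dynamics, here that of the pair (site, phase), whereas Eq. (16) does not.

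Equation (22) shows what survives the decay of the response. The occupations stop oscillating and freeze into the period average of the FFPE cycle. The particle nevertheless drifts as $vN(t)\propto t^\gamma$.

The FFPE has exactly the same drift. In Eq. (7) the term $f*(j-j_q)$ is bounded, since $f*R\le C'f*\Psi\le C'$. The term $f*(j_q-v)$ is bounded by the argument of Eq. (21). Hence $X_{\rm FFPE}=vN+O(1)$.

It remains to see how $v$ depends on frequency. We fix the waveform and regard $W$, $d$ and $q$ as functions of the phase $\theta=\omega t$. The $\alpha_n$ then do not depend on $\omega$. Let $\pi[W]$ denote the stationary vector of a matrix $W$.

Iterating Eq. (13) gives

$$q(\theta)=\langle W(\theta-\omega\tau_1)\cdots W(\theta-\omega\tau_n)\,q(\theta-\omega\tau_n)\rangle .$$

For $\omega\to0$ the product tends to $W(\theta)^n$ at each point of continuity. So $\limsup\|q(\theta)-\pi[W(\theta)]\|\le2\alpha_n$ for every $n$.

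For $\omega\to\infty$ the density $\omega^{-1}\psi(s/\omega)$, wrapped onto the circle, becomes uniform in $L^1$. Then $q-\bar q\to0$ uniformly and $(1-\bar W)\bar q\to0$. Since $\bar W$ also satisfies Eq. (5), $\bar q\to\pi[\bar W]$. We obtain

$$\lim_{\omega\to0}v=\overline{d\cdot\pi[W]},\qquad\lim_{\omega\to\infty}v=\bar d\cdot\pi[\bar W]. \tag{23}$$

The picture of an infinitely fast field [6] corresponds to the second limit only. The total time is dominated by a few long waiting times, but the displacement is built up by the many typical ones. These do resolve the period of the field.

Finally, $v(\omega)$ is real analytic for $\omega>0$. A mixture of exponentials is analytic for ${\rm Re}\,z>0$, with $|\psi(z)|\le\psi({\rm Re}\,z)$. Hence $\omega^{-1}\psi(s/\omega)$ is an analytic function of $\omega$ with values in $L^1$. The operator in Eq. (13) is therefore analytic in $\omega$. On zero-sum functions one minus this operator is invertible, with an inverse of norm at most $\sum_n\alpha_n$, so $q$ is analytic too.

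## IV. Examples

We discuss two one-dimensional lattices with unit spacing and nearest-neighbor jumps. In both, the waiting times are the same on all sites and are not affected by the field.

The first lattice has four sites per cell. A particle on site $x$ jumps to the right with probability $(1+m_x)/2$, where

$$(m_0,m_1,m_2,m_3)=(a,b,-a,-b).$$

The functions $a(t)$ and $b(t)$ are arbitrary, with $|a|,|b|<1$. There is no net tilt at any time.

For uniform $P_0$, Eq. (14) gives $Q_0+Q_2=Q_1+Q_3=f/2$, together with

$$Q_1-Q_3=\tfrac12\,\psi*(af),\qquad Q_0-Q_2=-\tfrac12\,\psi*(bf).$$

Since $J=a(Q_0-Q_2)+b(Q_1-Q_3)$, the exact current is

$$J(t)=\frac12\int_0^t\psi(t-s)f(s)\,[\,b(t)a(s)-a(t)b(s)\,]\,ds . \tag{24}$$

The same calculation for Eq. (8) gives $j(t)$ as this integral without the factor $f(s)$. Equation (17) thus amounts to replacing $f(s)$ by $f(t)$.

Let $b\ne0$ be constant, and let $a$ be a rectangular pulse of height $\epsilon$ on $(t_1,t_2)$. After the pulse,

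$$J(t)=\frac{\epsilon b}{2}\int_{t_1}^{t_2}\psi(t-s)f(s)\,ds\ne0 .$$

The absence of an aftereffect found in Ref. [2] therefore does not carry over to inhomogeneous media.

Next take the travelling wave $a=\epsilon\cos\omega t$, $b=\epsilon\sin\omega t$, a standard pump in the Markovian case [19]. Here $\bar W$ is the unbiased walk, so averaging over the field would predict no drift. Integrating Eq. (24), however, gives

$$X(t)=\frac{\epsilon^2}{2}\int_0^t\psi(s)\sin(\omega s)\,N(t-s)\,ds .$$

By dominated convergence,

$$v=\lim_{t\to\infty}\frac{X(t)}{N(t)}=-\frac{\epsilon^2}{2}\,{\rm Im}\,\tilde\psi(i\omega). \tag{25}$$

This is exact in $\epsilon$, and strictly positive for every mixture of exponentials and every $\omega>0$. It also equals $\lim_{t\to\infty}j(t)$, which checks Eq. (22) independently.

For the Mittag-Leffler law, with $\xi=\omega^\gamma/\nu$,

$$v=\frac{\epsilon^2}{2}\,\frac{\xi\sin(\pi\gamma/2)}{1+2\xi\cos(\pi\gamma/2)+\xi^2}. \tag{26}$$

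The drift has the shape of a Cole-Cole loss peak. Its maximum, at $\xi=1$, is $(\epsilon^2/4)\tan(\pi\gamma/4)$.

The second lattice has three sites per cell and is rocked by a uniform force. The probability $p_x$ of a jump to the right is given by Boltzmann weights, as in Ref. [7]:

$$\frac{p_x}{1-p_x}=r_xe^{h(t)},\qquad r_0r_1r_2=1 .$$

The $r_x$ describe an untilted periodic potential, and $h$ is the force in units of $k_BT$ per lattice spacing. We take $h$ bounded and nonzero, with $h(t+\pi/\omega)=-h(t)$. A sinusoid and a symmetric square wave are examples. Every site can be reached from every site in two jumps, so $\alpha_2<1$.

For constant $h$ the stationary vector is $\pi_x\propto1-p_{x+1}(1-p_{x+2})$. The mean displacement per jump is

$$v_s(h)=\frac{3\,[\prod_xp_x-\prod_x(1-p_x)]}{\sum_x[1-p_{x+1}(1-p_{x+2})]}=\frac{3\sinh(3h/2)}{D(h)}, \tag{27}$$

where

$$D(h)=3\cosh(3h/2)+e^{-h/2}\sum_xr_x+e^{h/2}\sum_xr_x^{-1}.$$

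Using $\sum_x(r_x-r_x^{-1})=\prod_x(r_x-1)$, we find

$$v_s(h)+v_s(-h)=\frac{6\sinh(3h/2)\sinh(h/2)}{D(h)D(-h)}\,\prod_x(r_x-1). \tag{28}$$

For every $h\ne0$ this has the sign of $\prod_x(r_x-1)$. The product vanishes only if some $r_x=1$, that is, for a mirror-symmetric cell.

For every asymmetric cell, for instance the sawtooth $r=(2,2,1/4)$, Eqs. (23) and (28) give $\lim_{\omega\to0}v\ne0$. By analyticity, $v(\omega)\ne0$ at all frequencies except possibly isolated ones. According to Eq. (22), the unbiased force then produces a mean displacement growing as $t^\gamma$. This holds at every amplitude and for every $0<\gamma<1$, so the walk is a rocking ratchet.

The conclusion persists if the field also changes the residence times, a possibility stressed in Ref. [6]. Take Eq. (2) with right and left rates proportional to $(r_xe^h)^{\pm1/2}$. The same calculation gives

$$v_s(h)\propto\frac{\sinh(3h/2)}{e^{-h}\sum_xr_x^{1/2}+e^{h}\sum_xr_x^{-1/2}+\sum_x(r_{x+1}/r_x)^{1/2}} .$$

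Its even part has the sign of $\prod_x(r_x^{1/2}-1)$, which is the same sign as before.

## V. Conclusions

We have determined the response of subdiffusive CTRW in periodic or finite media to fields of arbitrary amplitude and time dependence. Up to the sharp error of Eq. (16), the jump flux is the aging factor $f(t)$ times the solution of the FFPE. The two models contrasted in Ref. [2] are thus governed by one nonlinear response functional. Under periodic driving the CTRW occupations freeze, but a rectified drift survives and equals that of the FFPE. Both rocking and potential-modulated CTRW ratchets exist.

The derivation assumes bounded rates, a single exponent $\gamma$ and loss of memory within the cell. It does not cover infinite media with quenched disorder, and we have not taken the continuum limit.

## References

1. R. Metzler and J. Klafter, Phys. Rep. **339**, 1 (2000).
2. I. M. Sokolov, A. Blumen and J. Klafter, Physica A **302**, 268 (2001); arXiv:cond-mat/0107632.
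3. I. M. Sokolov and J. Klafter, Phys. Rev. Lett. **97**, 140602 (2006).
4. E. Heinsalu, M. Patriarca, I. Goychuk and P. Hänggi, Phys. Rev. Lett. **99**, 120602 (2007).
5. M. Magdziarz, A. Weron and J. Klafter, Phys. Rev. Lett. **101**, 210601 (2008).
6. E. Heinsalu, M. Patriarca, I. Goychuk and P. Hänggi, Phys. Rev. E **79**, 041137 (2009); arXiv:0902.3878.
7. B. I. Henry, T. A. M. Langlands and P. Straka, Phys. Rev. Lett. **105**, 170602 (2010).
8. F. Barbi, M. Bologna and P. Grigolini, Phys. Rev. Lett. **95**, 220601 (2005).
9. A. I. Shushin, arXiv:0808.3031.
10. K.-N. Le, W. McLean and M. Stynes, arXiv:1902.02564.
11. J. Kemppainen and R. Zacher, arXiv:1708.04572.
12. I. Goychuk, Chem. Phys. **375**, 450 (2010); arXiv:1003.1244, Sec. 1.
13. S. Denisov, Eur. Phys. J. Special Topics **157**, 167 (2008); arXiv:0801.4276.
14. R. L. Schilling, R. Song and Z. Vondraček, *Bernstein Functions*, 2nd ed. (De Gruyter, 2012).
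15. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Sec. XIII.5.
16. R. L. Dobrushin, Theory Probab. Appl. **1**, 65 (1956).
17. V. N. Kolokoltsov, arXiv:1705.08157.
18. I. Melbourne and D. Terhesiu, Invent. Math. **189**, 61 (2012).
19. P. Reimann, Phys. Rep. **361**, 57 (2002).
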